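\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cube}[3]{\left(\begin{smallmatrix}#1\\#2\\#3\end{smallmatrix}\right)}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}

\title{Polarized partitions at successor cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that $\binom{\kappa^+}{\kappa}\nrightarrow\binom{\kappa^+}{\kappa}_\omega$ for every successor cardinal $\kappa$. Thus wondrous ideals do not exist and the terraced cube relation fails at $\omega$, which settles two problems of Garti. Two colors suffice if $\kappa^{<\kappa}=\kappa$, or if $\kappa^+$ is not inaccessible in $L$.
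\end{abstract}

\maketitle

\section{Introduction}

In \cite{laver}, Laver used the collapse now named after him to obtain an $(\aleph_2,\aleph_2,\aleph_0)$-saturated ideal on $\omega_1$ and the polarized partition relation $\binom{\omega_2}{\omega_1}\to\binom{\omega_1}{\omega_1}_\omega$. Garti \cite{amenable} raised the upper $\omega_1$ on the right to any ordinal below $\omega_2$. Raising it to $\omega_2$ would give an instance of the \emph{strong polarized relation} $\binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}$, which Erd\H{o}s, Hajnal and Rado \cite{ehr} refuted under $2^\kappa=\kappa^+$. With two colors, this relation is consistent at $\omega$, at large cardinals, and at singular strong limit cardinals, but no example is known at a successor cardinal; see \cite{garti}. In that paper, Garti asks for such an example and proposes to get one from a \emph{wondrous} ideal on $\mu^+$, which would give the relation with $\mu$ colors. He also leaves open the consistency of the \emph{terraced cube relation} $\cube{\omega_2}{\omega_1}{\omega}\to\cube{\omega_2}{\omega_1}{\omega}_2$. We show that both proposals are inconsistent. The statement below summarizes Theorem~\ref{main} and Corollary~\ref{inL}.

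\begin{theorem*}
Let $\mu$ be an infinite cardinal, $\kappa=\mu^+$ and $\lambda=\mu^{++}$. Then
$$\binom{\lambda}{\kappa}\nrightarrow\binom{\lambda}{\kappa}_\omega\qquad\text{and}\qquad\cube{\lambda}{\kappa}{\mu}\nrightarrow\cube{\lambda}{\kappa}{\mu}_2.$$
If $2^\mu=\kappa$, or $\fb(\kappa)=\lambda$, or $\lambda$ is not inaccessible in $L$, then $\binom{\lambda}{\kappa}\nrightarrow\binom{\lambda}{\kappa}_2$.
\end{theorem*}

The last sentence is only a partial answer to the two-color question, since we do not know whether its hypotheses can be dropped. It does show that CH refutes the relation at $\omega_1$ whatever the value of $2^{\omega_1}$, and that a positive answer would require large cardinals. In Section~\ref{inacc} we show that the relation can hold at an inaccessible cardinal that is not weakly compact, which solves another problem from \cite{garti}.

Part of our construction resembles a device of Eskew \cite[Lemma 3]{eskew}. In order to project one Laver collapse onto another, he converts a function into a club, cuts $\kappa$ into the blocks between consecutive points of the club, and fills each block with a function named by a single ordinal. We use similar blocks, without forcing, to write down the rows of a coloring. This succeeds when $\fb(\kappa)=\lambda$, because then any $\lambda$ rows include some with very long blocks. When $\fb(\kappa)>\lambda$, a single bound lets us treat each column as a block instead. This use of a bound follows Jech and Prikry \cite{jp}, and the resulting coloring refines Galvin's observation that a Kurepa tree refutes the relation with $\omega$ colors (see \cite{garti}).

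For uncountable $\mu$, the failure of the cube relation is stated in \cite{garti}, where it is derived from a $\mu$-coloring built from the nonsaturation of the nonstationary ideal. That construction appears to have a gap: functions are extended arbitrarily outside given stationary sets and are then treated as eventually different. Our proof does not depend on it.

Until Section~\ref{inacc}, $\mu$ is an infinite cardinal, $\kappa=\mu^+$ and $\lambda=\kappa^+$. A \emph{rectangle} is a set $X\times B$ with $X\in[\lambda]^\lambda$ and $B\in[\kappa]^\kappa$. The relation $\binom{\lambda}{\kappa}\to\binom{\lambda}{\kappa}_\theta$ says that every $c:\lambda\times\kappa\to\theta$ is constant on a rectangle. The cube relation is the analogous statement for $c:\lambda\times\kappa\times\mu\to\theta$ and sets $X\times B\times N$ with $N\in[\mu]^\mu$. ``For large $\alpha$'' means for all $\alpha$ in some final segment of $\kappa$. We write $f<^*g$ if $f(\alpha)<g(\alpha)$ for large $\alpha$. The least size of a $<^*$-unbounded family in ${}^\kappa\kappa$ is $\fb(\kappa)$, which is at least $\lambda$. Powers that describe order types are ordinal powers.

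\section{The blocks}

The recursion in the following definition is the one from \cite{eskew}, continued for $\kappa$ steps.

\begin{definition}[Blocks]
For $p:\kappa\to\kappa$, let $C_p(0)=0$ and $C_p(i+1)=C_p(i)+1+p(i)$, and take suprema at limit $i<\kappa$. The intervals $[C_p(i),C_p(i+1))$ partition $\kappa$ and are called the \emph{blocks} of $p$. For $\alpha<\kappa$, $n_p(\alpha)$ is the right endpoint of the block containing $\alpha$.
\end{definition}

\begin{lemma}\label{long}
If $\fb(\kappa)=\lambda$, then there is a sequence $\la p_\beta:\beta<\lambda\ra$ with the following property. For every $X\in[\lambda]^\lambda$, there are $\xi<\kappa$ and an unbounded $Z\subseteq\kappa$ such that for each $\gamma\in Z$, some $\beta\in X$ satisfies $n_{p_\beta}(\alpha)=\gamma$ for all $\alpha\in[\xi,\gamma)$.
\end{lemma}

\begin{proof}
Let $\la p_\beta:\beta<\lambda\ra$ be $<^*$-increasing and unbounded. Given $X$, it is enough to find $\xi$ such that $Z=\{n_{p_\beta}(\xi):\beta\in X\}$ is unbounded. Suppose instead that for each $\xi$, this set is bounded by $F(\xi)<\kappa$. Let $G(0)=0$ and $G(i+1)=\sup_{\xi\leq G(i)}F(\xi)$, and take suprema at limits. Since $C_p(i+1)=n_p(C_p(i))$, induction gives $C_{p_\beta}(i)\leq G(i)$ for all $\beta\in X$ and $i<\kappa$. Hence $p_\beta(i)\leq G(i+1)$ for all such $\beta$ and $i$. As $X$ is cofinal in $\lambda$, the whole sequence is bounded, a contradiction.
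\end{proof}

The next lemma is a weak form of the properties of Todorcevic's function $\rho$ \cite{walks}. Its proof uses only that $\kappa$ is regular and uncountable and that $\lambda=\kappa^+$.

\begin{lemma}\label{system}
There are sets $P(\gamma,\alpha)$, for $\gamma<\lambda$ and $\alpha<\kappa$, such that:
\begin{enumerate}
\item $P(\gamma,\alpha)$ is a closed subset of $\gamma$ of size less than $\kappa$.
\item If $\beta<\gamma$, then for large $\alpha$, $\beta\in P(\gamma,\alpha)$ and $P(\gamma,\alpha)\cap\beta=P(\beta,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(0,\alpha)=\emptyset$ and $P(\gamma+1,\alpha)=P(\gamma,\alpha)\cup\{\gamma\}$. For limit $\gamma$, fix an increasing cofinal sequence $\la\gamma_i:i<\cf(\gamma)\ra$, and let $P(\gamma,\alpha)$ be the closure in $\gamma$ of
$$\bigcup_{i<\min(\alpha,\cf(\gamma))}\Big(P(\gamma_i,\alpha)\setminus\sup_{j<i}\gamma_j\Big).$$
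Only (2) at limit $\gamma$ needs checking. Fix $j<\cf(\gamma)$. By induction and the regularity of $\kappa$, for large $\alpha$ we have $P(\gamma_i,\alpha)=P(\gamma_j,\alpha)\cap\gamma_i$ for all $i\leq j$. For such $\alpha>j$, it follows that $P(\gamma,\alpha)\cap\gamma_j=P(\gamma_j,\alpha)$. Given $\beta<\gamma$, choose $j$ with $\beta<\gamma_j$ and apply the induction hypothesis to this pair.
\end{proof}

Given such a system, put $f_\beta(\alpha)=\ot(P(\beta,\alpha))$. If $x\subseteq\lambda$ has size at most $\mu$, then for large $\alpha$, the map $\beta\mapsto f_\beta(\alpha)$ is strictly increasing on $x$.

\begin{lemma}\label{small}
Suppose $\fb(\kappa)>\lambda$, $T$ is a nonempty set of size at most $\kappa$, and $\mathcal G$ is a family of at most $\lambda$ functions from $\kappa$ to $T$. Then there are nonempty sets $T_\alpha\subseteq T$ of size at most $\mu$ such that each $g\in\mathcal G$ satisfies $g(\alpha)\in T_\alpha$ for large $\alpha$.
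\end{lemma}

\begin{proof}
We may assume that $T$ is an ordinal. Take an upper bound $h$ for $\mathcal G$, and let $T_\alpha=T\cap(h(\alpha)+1)$.
\end{proof}

\begin{lemma}\label{transform}
There is a map $t:\lambda\times\kappa\to\{\la\xi,\gamma\ra:\xi<\gamma<\kappa\}$ such that for every rectangle $R$ and every $\tau<\kappa$, there is $\gamma<\kappa$ with
$$\ot\{\xi:\la\xi,\gamma\ra\in t[R]\}\geq\tau.$$
\end{lemma}

\begin{proof}
If $\fb(\kappa)=\lambda$, take the sequence from Lemma~\ref{long} and let $t(\beta,\alpha)=\la\alpha,n_{p_\beta}(\alpha)\ra$. Given $R=X\times B$, let $\xi$ and $Z$ be as in that lemma. Any $\gamma\in Z$ with $\ot(B\cap[\xi,\gamma))\geq\tau$ is as required.

If $\fb(\kappa)>\lambda$, choose $h:\kappa\to\kappa\setminus\{0\}$ with $f_\beta<^*h$ for all $\beta<\lambda$. Let $t(\beta,\alpha)$ be $\la f_\beta(\alpha),h(\alpha)\ra$ if $f_\beta(\alpha)<h(\alpha)$, and $\la0,1\ra$ otherwise. Given $R=X\times B$, pick $x\subseteq X$ of order type $\tau$. For large $\alpha\in B$, the map $\beta\mapsto f_\beta(\alpha)$ is an order embedding of $x$ into $h(\alpha)$, so we may take $\gamma=h(\alpha)$.
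\end{proof}

To fill the blocks with countably many colors, we use a result of Milner and Rado \cite{mr}.

\begin{prop}[Milner--Rado]\label{milner}
For each $\gamma<\kappa$, there is $m_\gamma:\gamma\to\omega$ such that $\ot\{\xi<\gamma:m_\gamma(\xi)\leq n\}\leq\mu^n$ for all $n<\omega$.
\end{prop}

\begin{proof}
For $\gamma\leq1$, use the constant $0$. Otherwise, cut $\gamma$ into a sequence of at most $\mu$ consecutive intervals, each of order type less than $\gamma$. On an interval of type $\delta$, use a copy of $m_\delta+1$.
\end{proof}

\section{The walks}

This section is needed only for the part of the main theorem that concerns inner models. Suppose $\la D_\gamma:\gamma<\lambda\ra$ is a $\square_\kappa$-sequence. Thus for limit $\gamma$, $D_\gamma$ is a club in $\gamma$ of order type at most $\kappa$, and $D_\delta=D_\gamma\cap\delta$ whenever $\delta<\gamma$ is a limit point of $D_\gamma$. We set $D_{\gamma+1}=\{\gamma\}$.

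For $\beta\leq\gamma<\lambda$, the \emph{walk} from $\gamma$ to $\beta$ is the sequence $\gamma=\gamma_0>\dots>\gamma_n=\beta$ given by $\gamma_{i+1}=\min(D_{\gamma_i}\setminus\beta)$. Its \emph{code} is
$$w(\beta,\gamma)=\la\ot(D_{\gamma_i}\cap\beta):i<n\ra\in\kappa^{<\omega}.$$
These notions and the following facts are due to Todorcevic \cite{walks}.

\begin{lemma}\label{walkfacts}
Let $\gamma<\lambda$.
\begin{enumerate}
\item The map $\beta\mapsto w(\beta,\gamma)$ is injective.
\item For each $n<\omega$, $\ot\{\beta<\gamma:|w(\beta,\gamma)|\leq n\}\leq\kappa^n$.
\item If $\delta<\gamma$ is a limit ordinal, then there are $u\in\kappa^{<\omega}$ and $\eta<\delta$ such that $w(\beta,\gamma)=u\cat w(\beta,\delta)$ for all $\beta\in(\eta,\delta)$. If $\cf(\delta)=\kappa$, we may take $u=w(\delta,\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The code determines the walk, which gives (1). Item (2) follows by induction on $n$, grouping the ordinals $\beta$ according to the first step of the walk.

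For (3), let $\gamma_0>\dots>\gamma_n$ be the walk from $\gamma$ to $\delta$. For $i<n-1$, the set $D_{\gamma_i}\cap\delta$ is bounded in $\delta$. So for $\beta$ close enough to $\delta$, the walk to $\beta$ reaches $\gamma_{n-1}$ with the same code as the walk to $\delta$. If $D_{\gamma_{n-1}}\cap\delta$ is bounded in $\delta$, as it must be when $\cf(\delta)=\kappa$, then for such $\beta$ the next point is $\delta$, and $u=w(\delta,\gamma)$ works. Otherwise $D_{\gamma_{n-1}}\cap\delta=D_\delta$. Then $w(\beta,\gamma_{n-1})=w(\beta,\delta)$ for all $\beta<\delta$, and we take $u$ to be $w(\delta,\gamma)$ without its last term.
\end{proof}

Fix an injection of $\kappa^{<\omega}$ into $\kappa$. For $v\in\kappa^{<\omega}$, let $r(v)<\kappa$ be the image of the sequence formed by the last $\lfloor|v|/2\rfloor$ terms of $v$.

\begin{lemma}\label{halves}
For every $X\in[\lambda]^\lambda$, there is an unbounded set $E\subseteq\lambda$ of ordinals of cofinality $\omega$ with the following property. Whenever $\delta\in E$, $\eta<\delta$ and $m<\omega$, there are $Y\subseteq X\cap(\eta,\delta)$ of size $\kappa$ and distinct ordinals $\la\xi_\beta:\beta\in Y\ra$ such that
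$$r(u\cat w(\beta,\delta))=\xi_\beta\quad\text{for all }\beta\in Y\text{ and all }u\in\kappa^{<\omega}\text{ of length }m.$$
\end{lemma}

\begin{proof}
For each limit point $\varepsilon<\lambda$ of $X$ with $\cf(\varepsilon)=\kappa$, choose a cofinal $Y_\varepsilon\subseteq X\cap\varepsilon$ on which $|w(\beta,\varepsilon)|$ has a constant value $k_\varepsilon$. Fix $k$ such that $S=\{\varepsilon:k_\varepsilon=k\}$ is unbounded in $\lambda$. Let $E$ be the set of $\delta$ of cofinality $\omega$ such that $\ot(S\cap(\eta,\delta))\geq\kappa^\omega$ for all $\eta<\delta$. This set is unbounded in $\lambda$.

Let $\delta,\eta,m$ be given. By Lemma~\ref{walkfacts}(2), there is $\varepsilon\in S\cap(\eta,\delta)$ with $|w(\varepsilon,\delta)|\geq k+m$. By Lemma~\ref{walkfacts}(3), there is a final segment $Y$ of $Y_\varepsilon$, lying above $\eta$, on which $w(\beta,\delta)=w(\varepsilon,\delta)\cat w(\beta,\varepsilon)$. If $|u|=m$ and $\beta\in Y$, then the last half of $u\cat w(\varepsilon,\delta)\cat w(\beta,\varepsilon)$ misses $u$ and includes the $k$ terms of $w(\beta,\varepsilon)$. So it does not depend on $u$, and by Lemma~\ref{walkfacts}(1) it determines $\beta$.
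\end{proof}

\section{The main result}

For two colors, we fill the blocks using a strong coloring of $\kappa$. Let $\theta=\mu$ if $\mu$ is regular, and let $\theta=2$ if $\mu$ is singular.

\begin{prop}\label{rect}
There is $o:[\kappa]^2\to\theta$ such that for all unbounded $A,Z\subseteq\kappa$ and all $i<\theta$, there are $\xi\in A$ and $\gamma\in Z$ with $\xi<\gamma$ and $o(\xi,\gamma)=i$.
\end{prop}

For regular $\mu$, this is due to Shelah when $\mu>\omega$ and to Moore \cite{moore} when $\mu=\omega$; Rinot and Todorcevic \cite{rt} give a uniform proof. For singular $\mu$, it follows by composing Sierpi\'nski's witness to $\kappa\nrightarrow(\kappa)^2_2$ with Rinot's transformation of rectangles into squares \cite{rinot}.

\begin{theorem}\label{main}
Let $\mu$ be an infinite cardinal, $\kappa=\mu^+$ and $\lambda=\kappa^+$.
\begin{enumerate}
\item There is $c:\lambda\times\kappa\to\omega$ that takes infinitely many values on every rectangle.
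\item $\cube{\lambda}{\kappa}{\mu}\nrightarrow\cube{\lambda}{\kappa}{\mu}_2$.
\item Suppose that one of the following holds:
\begin{enumerate}
\item $\fb(\kappa)=\lambda$.
\item $2^\mu=\kappa$.
\item There is an inner model $W$ of ZFC with $(\kappa^+)^W=\lambda$ in which $\kappa^{<\kappa}=\kappa$ and $\square_\kappa$ hold.
\end{enumerate}
Then there is $c:\lambda\times\kappa\to2$ that takes both values on every rectangle. If $\mu$ is regular, there is even $c:\lambda\times\kappa\to\lambda$ that takes all values on every rectangle.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $t$ be as in Lemma~\ref{transform}. For (1), let $c(\beta,\alpha)=m_\gamma(\xi)$, where $t(\beta,\alpha)=\la\xi,\gamma\ra$. Given a rectangle $R$, apply the lemma with $\tau=\mu^\omega$. By Proposition~\ref{milner}, $m_\gamma$ is unbounded on every subset of $\gamma$ of order type at least $\mu^\omega$. Hence $c[R]$ is infinite.

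For (2), fix injections $e_\gamma:\gamma\to\mu$ for $\gamma<\kappa$, and let $d(\beta,\alpha)=e_\gamma(\xi)$, where again $t(\beta,\alpha)=\la\xi,\gamma\ra$. Taking $\tau=\mu$, we see that $d[R]$ is unbounded in $\mu$ for every rectangle $R$. As in \cite{garti}, color $\la\beta,\alpha,\zeta\ra$ according to whether $d(\beta,\alpha)<\zeta$. If $N\in[\mu]^\mu$, then $d[R]$ and $N$ are both unbounded in $\mu$, so both colors appear on $R\times N$.

For (3), we construct in each case a coloring $c:\lambda\times\kappa\to\theta$ that takes all values on every rectangle.

\medskip
\emph{Case (a).} With the sequence from Lemma~\ref{long}, let $c(\beta,\alpha)=o(\alpha,n_{p_\beta}(\alpha))$. Given a rectangle $X\times B$ and $i<\theta$, let $\xi$ and $Z$ be as in that lemma. There are $\alpha\in B\setminus\xi$ and $\gamma\in Z$ with $\alpha<\gamma$ and $o(\alpha,\gamma)=i$. Some $\beta\in X$ has $n_{p_\beta}(\alpha)=\gamma$, and then $c(\beta,\alpha)=i$.

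In the other two cases, we may therefore assume that $\fb(\kappa)>\lambda$.

\medskip
\emph{Case (b).} Here $|[\kappa]^{\leq\mu}|=\kappa$ and $|[\lambda]^\mu|=\lambda$. For $x\in[\lambda]^\mu$, let $g_x(\alpha)=\{f_\beta(\alpha):\beta\in x\}$. By Lemma~\ref{small}, there are $T_\alpha\subseteq[\kappa]^{\leq\mu}$ of size at most $\mu$ such that for each $x$, we have $g_x(\alpha)\in T_\alpha$ for large $\alpha$. A recursion of length $\mu$ produces $s_\alpha:\kappa\to\theta$ that takes all values on every member of $T_\alpha$ of size $\mu$. Let $c(\beta,\alpha)=s_\alpha(f_\beta(\alpha))$.

Given a rectangle $X\times B$, pick $x\in[X]^\mu$. For large $\alpha\in B$, the set $g_x(\alpha)$ has size $\mu$ and belongs to $T_\alpha$. Thus $c$ takes all values on $x\times\{\alpha\}$.

\medskip
\emph{Case (c).} Choose the system of Lemma~\ref{system} and a $\square_\kappa$-sequence inside $W$. They keep their properties in $V$. Let $\pi_{\gamma,\alpha}:f_\gamma(\alpha)+1\to P(\gamma,\alpha)\cup\{\gamma\}$ be the increasing enumeration, and define
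$$\sigma_{\gamma,\alpha}(\nu,\nu')=w(\pi_{\gamma,\alpha}(\nu),\pi_{\gamma,\alpha}(\nu'))\qquad\text{for }\nu\leq\nu'\leq f_\gamma(\alpha).$$
We call these functions \emph{types}, and we write $\mathrm{top}(\sigma_{\gamma,\alpha})=f_\gamma(\alpha)$. Since $\kappa^{<\kappa}=\kappa$ in $W$, there are at most $\kappa$ types. Say that $\beta<\gamma$ \emph{cohere at $\alpha$} if $\beta\in P(\gamma,\alpha)$ and $P(\gamma,\alpha)\cap\beta=P(\beta,\alpha)$. In that case $\sigma_{\beta,\alpha}\subseteq\sigma_{\gamma,\alpha}$.

Because $P(\gamma,\alpha)$ is closed, $\pi_{\gamma,\alpha}$ is continuous at limit ordinals below $f_\gamma(\alpha)$. So by Lemma~\ref{walkfacts}(3), every type $\sigma$ has the following property, which is trivial when $\nu=\mathrm{top}(\sigma)$:
\begin{itemize}
\item[$(*)$] For each limit $\nu\leq\mathrm{top}(\sigma)$, there are $u\in\kappa^{<\omega}$ and $\nu_0<\nu$ such that $\sigma(\nu',\mathrm{top}(\sigma))=u\cat\sigma(\nu',\nu)$ for all $\nu'\in(\nu_0,\nu)$.
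\end{itemize}

By Lemma~\ref{small}, there are lists of types $\la\sigma^\alpha_j:j<\mu\ra$ such that for each $\gamma<\lambda$ and for large $\alpha$, $\sigma_{\gamma,\alpha}$ appears on the $\alpha$th list. Let $j(\beta,\alpha)$ be the least $j$ with $\sigma_{\beta,\alpha}\subseteq\sigma^\alpha_j$, if there is one. For this $j$, let
$$v(\beta,\alpha)=\sigma^\alpha_j\big(f_\beta(\alpha),\mathrm{top}(\sigma^\alpha_j)\big).$$
Put $c(\beta,\alpha)=o(r(v(\beta,\alpha)),\alpha)$ when $v(\beta,\alpha)$ is defined and $r(v(\beta,\alpha))<\alpha$. Otherwise put $c(\beta,\alpha)=0$.

Let $X\times B$ be a rectangle and let $i<\theta$. Take $E$ as in Lemma~\ref{halves}, an increasing sequence $\la\delta_\zeta:\zeta<\mu\ra$ from $E$, and $\gamma<\lambda$ above all the $\delta_\zeta$. Fix a countable cofinal set $K_\zeta\subseteq\delta_\zeta$ for each $\zeta$. For large $\alpha$, any two of the ordinals $\delta_\zeta$ and $\gamma$ cohere at $\alpha$, each $K_\zeta$ is contained in $P(\delta_\zeta,\alpha)$, and $j(\gamma,\alpha)$ is defined.

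Consider such an $\alpha$. The sequence $\la j(\delta_\zeta,\alpha):\zeta<\mu\ra$ is nondecreasing and bounded by $j(\gamma,\alpha)<\mu$. So there is $\zeta$ such that $j(\delta_\zeta,\alpha)$ and $j(\delta_{\zeta+1},\alpha)$ have the same value $j$. Write $\delta=\delta_{\zeta+1}$. Since $P(\delta,\alpha)$ is cofinal in $\delta$, $\nu=f_\delta(\alpha)$ is a limit ordinal. Apply $(*)$ to $\sigma^\alpha_j$ and $\nu$ to get $u$ and $\nu_0$, and choose $\eta\in K_{\zeta+1}$ above both $\delta_\zeta$ and $\pi_{\delta,\alpha}(\nu_0)$.

Suppose that $\beta\in(\eta,\delta)$ and that $\beta$ and $\delta$ cohere at $\alpha$. Then $\sigma_{\delta_\zeta,\alpha}\subseteq\sigma_{\beta,\alpha}\subseteq\sigma_{\delta,\alpha}$, so $j(\beta,\alpha)=j$. Also $\nu_0<f_\beta(\alpha)<\nu$. Therefore
$$v(\beta,\alpha)=u\cat\sigma^\alpha_j(f_\beta(\alpha),\nu)=u\cat w(\beta,\delta).$$

The triple $\la\zeta,\eta,|u|\ra$ depends on $\alpha$, but it has at most $\mu$ possible values. Hence it has a constant value $\la\zeta,\eta,m\ra$ on an unbounded $B'\subseteq B$. Let $Y$ and $\la\xi_\beta:\beta\in Y\ra$ be given by Lemma~\ref{halves} for $\delta_{\zeta+1}$, $\eta$ and $m$. Each $\beta\in Y$ coheres with $\delta_{\zeta+1}$ at all large $\alpha$, so there is $\alpha_\beta<\kappa$ such that $r(v(\beta,\alpha))=\xi_\beta$ for all $\alpha\in B'\setminus\alpha_\beta$.

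By choosing their elements alternately, find unbounded sets $A\subseteq\{\xi_\beta:\beta\in Y\}$ and $Z\subseteq B'$ such that whenever $\xi_\beta\in A$, $\alpha\in Z$ and $\xi_\beta<\alpha$, we have $\alpha_\beta\leq\alpha$. By Proposition~\ref{rect}, some such pair has $o(\xi_\beta,\alpha)=i$. Then $c(\beta,\alpha)=i$, which completes Case (c).

\medskip
It remains to increase the number of colors when $\mu$ is regular, so that $\theta=\mu$. Fix surjections $a_\alpha:\mu\to\alpha+1$ for $\alpha<\kappa$ and $b_\beta:\kappa\to\beta+1$ for $\beta<\lambda$. Let $c'(\beta,\alpha)=b_\beta(a_\alpha(c(\beta,\alpha)))$. Given a rectangle $X\times B$ and $\iota<\lambda$, there is $\xi<\kappa$ such that $b_\beta(\xi)=\iota$ for $\lambda$ many $\beta\in X$. There is then $i<\mu$ such that $a_\alpha(i)=\xi$ for $\kappa$ many $\alpha\in B$. On the resulting smaller rectangle, $c$ takes the value $i$, so $c'$ takes the value $\iota$.
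\end{proof}

A uniform $\kappa$-complete ideal on $\kappa$ is \emph{wondrous} \cite{garti} if it is $\kappa$-dense and, among any $\lambda$ sets in the dual filter, there are $\lambda$ whose intersection is also in the dual filter.

\begin{corollary}
No successor cardinal carries a wondrous ideal.
\end{corollary}

\begin{proof}
Suppose $I$ is a wondrous ideal on $\kappa$, and let $c$ be as in Theorem~\ref{main}(1). For each $\beta<\lambda$, some fiber $A_\beta=\{\alpha:c(\beta,\alpha)=n_\beta\}$ is $I$-positive. By density, there are $n<\omega$ and an $I$-positive set $A$ such that $n_\beta=n$ and $A\setminus A_\beta\in I$ for $\lambda$ many $\beta$. Among these there is a set $X$ of size $\lambda$ with $\bigcup_{\beta\in X}(A\setminus A_\beta)\in I$. Then $B=\bigcap_{\beta\in X}A_\beta$ is $I$-positive, and $c$ is constant on the rectangle $X\times B$, a contradiction.
\end{proof}

\begin{corollary}\label{inL}
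If $\binom{\lambda}{\kappa}\to\binom{\lambda}{\kappa}_2$, then $\lambda$ is inaccessible in $L$.
\end{corollary}

\begin{proof}
Otherwise $\lambda=(\nu^+)^L$ for some $\nu$ with $\kappa\leq\nu<\lambda$. Let $A\subseteq\kappa$ code a well-ordering of type $\nu$, and let $W=L[A]$. Then $(\kappa^+)^W=\lambda$, and $\kappa^{<\kappa}=\kappa$ holds in $W$ by condensation. By Jensen \cite{jensen}, $\square_\kappa$ holds for a regular uncountable $\kappa$ unless $\kappa^+$ is Mahlo in $L$. Applying this in $W$, we obtain hypothesis (c) of Theorem~\ref{main}(3).
\end{proof}

\section{The inaccessible case}\label{inacc}

In Theorem~\ref{main}, it would not be enough to assume that $\kappa$ is regular, uncountable and not weakly compact. To see this, we combine the usual iteration of generalized Mathias forcing with Kunen's method of destroying and resurrecting a large cardinal \cite{kunen}.

\begin{theorem}
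If $\kappa$ is supercompact, then in some forcing extension, $\kappa$ is strongly inaccessible and not weakly compact, and $\binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}_\theta$ for all $\theta<\kappa$.
\end{theorem}

\begin{proof}
By Laver \cite{indestructible}, we may assume that $\kappa$ remains supercompact after any $\kappa$-directed-closed forcing. By Kunen \cite{kunen}, there is a poset $\bbS$ adding a $\kappa$-Suslin tree $T$ such that $\bbS*\dot T$ is equivalent to $\mathrm{Add}(\kappa,1)$. Let $V_1$ be an extension by $\bbS$. In $V_1$, we define a ${<}\kappa$-support iteration $\la\bbP_\xi:\xi\leq\kappa^{++}\ra$ of $\kappa$-directed-closed posets.

Suppose $\bbP_\xi$ is given. Forcing with $T$ over $V_1$ adds no sequences of length less than $\kappa$, so it leaves $\bbP_\xi$ $\kappa$-directed-closed. Thus $\bbS*(\dot T\times\dot\bbP_\xi)$ is equivalent to a $\kappa$-directed-closed poset, and in $V_1^{\bbP_\xi}$, the tree $T$ forces that $\kappa$ is measurable. In that model, fix a $T$-name $\dot U$ for a normal measure on $\kappa$. For $t\in T$, let
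$$F_t=\{A\subseteq\kappa:t\Vdash\check A\in\dot U\}.$$
This is a uniform $\kappa$-complete filter. The Mathias forcing for $F_t$ consists of pairs $\la s,A\ra$, where the stem $s$ is a bounded subset of $\kappa$ and $A\in F_t$. We put $\la s',A'\ra\leq\la s,A\ra$ if $s'$ end-extends $s$, $A'\subseteq A$ and $s'\setminus s\subseteq A$. The $\xi$th iterand is the ${<}\kappa$-support product of these posets for $t\in T$. It is $\kappa$-directed-closed, and for each $t$ it adds an unbounded $B_t\subseteq\kappa$ that is almost contained in every member of $F_t$.

By closure, the conditions in $\bbP_{\kappa^{++}}$ whose stems, together with the supports inside each iterand, are given by check names form a dense set. Two such conditions are compatible if these data agree on their common coordinates. Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma gives the $\kappa^+$-chain condition.

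In the final model $\kappa$ is still inaccessible. The tree $T$ still has no cofinal branch, since a descending $\kappa$-sequence of conditions deciding a name for one would produce a branch in $V_1$. So $\kappa$ is not weakly compact.

Let $c:\kappa^+\times\kappa\to\theta$ be in the final model, where $\theta<\kappa$. By the chain condition, $c$ appears at some stage $\xi<\kappa^{++}$. Consider the filters and generic sets of that stage. For each $\beta<\kappa^+$, there are $t\in T$ and $i<\theta$ such that $\{\alpha:c(\beta,\alpha)=i\}\in F_t$. Hence there is $\eta<\kappa$ such that $c(\beta,\alpha)=i$ for all $\alpha\in B_t\setminus\eta$. Since $|T|=\kappa$, the same triple $\la t,i,\eta\ra$ works for all $\beta$ in some set $X$ of size $\kappa^+$. Then $c$ is constant on $X\times(B_t\setminus\eta)$.
\end{proof}

\end{document}
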